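\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{\rm Definition}
\newtheorem{remark}[theorem]{\rm Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Sab}{\mathcal{S}^{\alpha,\beta}}
\newcommand{\Fsa}{\mathcal{F}^{s.a.}_\ast}
\newcommand{\Fhat}{\hat{F}^\infty_\ast}
\newcommand{\Corner}{\mathrm{Corner}}
\newcommand{\BE}{\mathrm{Bulk\text{-}Edge}}
\newcommand{\He}{H^{\mathrm{edge}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\esssp}{ess-sp}
\DeclareMathOperator{\sfl}{sf}
\DeclareMathOperator{\wind}{wind}
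\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title[The bulk-edge and corner correspondence]
{A short proof of the bulk-edge and corner correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Hayashi's bulk-edge and corner correspondence for periodic Hamiltonians that are gapped on two edges.
One operator, the corner Hamiltonian with its spectrum clipped, computes both sides, and the correspondence becomes an equality of two unitaries.
The Atiyah--Singer homotopy equivalences are not used.
The quarter-plane Toeplitz extension and the equality of spectral flow and winding number, both quoted in the original paper, are proved directly.
Irrational slopes, continuous symbols and arbitrary compact parameter spaces are allowed.
\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
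\label{sec:1}
The topology of an insulator can force states to appear on its boundary.
For the quantum Hall effect, Hatsugai \cite{Hat93} identified the Chern number of the bulk with a signed count of edge states.
Kellendonk, Richter and Schulz-Baldes \cite{KRS02} explained this equality by the exponential map of a Toeplitz extension.

Hayashi \cite{Ha18} found the analogous statement for a corner at which two gapped edges meet.
It is formulated with the quarter-plane Toeplitz extension
\begin{equation}\label{seq}
0 \to \K \to \TT^{\alpha,\beta} \overset{\gamma}{\to} \Sab \to 0
\end{equation}
of Douglas--Howe \cite{DH71} and Park \cite{Pa90}.
The two edge Hamiltonians have a Fermi projection $p$ over $\Sab \otimes C(\T)$, and the corner Hamiltonians form a loop $H^{\alpha,\beta}$ of self-adjoint Fredholm operators.
The theorem \cite[Theorem~3.7]{Ha18} says that the exponential map $\delta_0$ sends the class of $p$ to the class of this loop.
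Versions are now known for concave corners \cite{Ha19}, other symmetry classes \cite{Ha21} and magnetic systems \cite{Po22}.
There are also general frameworks, based on groupoids and spectral sequences \cite{PPS24} and on spectral flow in Hilbert $C^*$-modules \cite{BCDR26}.

The proof in \cite{Ha18} lifts $1-p$ by a linear splitting of (\ref{seq}).
That lift need not have finite spectrum, and need not be a function of $H^{\alpha,\beta}$.
It is therefore deformed, carried through the homotopy equivalences of Atiyah--Singer \cite{AS69} and Phillips \cite{Ph96}, and compared with $H^{\alpha,\beta}$ by a further homotopy.

In this paper, these steps are replaced by the choice of one operator,
\[
B = \chi_\eps(H^{\alpha,\beta}), \qquad \chi_\eps(\lambda) := \max\{-1, \min\{1, \lambda/\eps\}\},
\]
where $[-\eps,\eps]$ lies in the gap of the edges.
The unitary $\exp(i\pi(B+1))$ represents the corner invariant, and $(1-B)/2$ lifts $p$.
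The correspondence (Theorem~\ref{main}) is then the identity
\[
\exp\bigl(-2\pi i (1-B)/2\bigr) = \exp\bigl(i\pi(B+1)\bigr).
\]
A reader who grants the results quoted in \cite{Ha18} needs only this identity and Lemma~\ref{clip}~(1).
We do not assume those results, however.
The homotopy equivalences are not needed, the spectral flow is computed by a telescoping sum (Lemma~\ref{flow}), and (\ref{seq}) is read off from one formula for products of truncated translations (Theorem~\ref{exact}).
Besides elementary operator and $C^*$-algebra theory, we use only the textbook facts of Sect.~\ref{sec:2.1}.

The contribution is the economy of the whole argument; the results and the individual devices are due to others.
Lifting a Fermi projection by a function of the boundary Hamiltonian goes back to \cite{KRS02} (see also \cite{PS16}).
Clipping the spectrum is the local step in Phillips' treatment \cite{Ph96} of \cite{AS69}, and Wahl \cite{Wa08} uses unitaries of the form $\exp(i\pi(\chi(\cdot)+1))$ to define spectral flow.
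For half-space models, spectral flow and $K$-theory are brought together by Thiang \cite{Th21}.
The function $\eta$ in Lemma~\ref{flow} is a finite-rank analogue of the eta invariant \cite{APS76}; up to sign, it has the form of the endpoint term in \cite{Wa08}.
In Sect.~\ref{sec:2.3}, translation along an edge and the inclusion--exclusion expression come from \cite{Pa90}, and products of projections are used to isolate a lattice point as in \cite{Ha19}.

Sect.~\ref{sec:2} contains the facts about Fredholm families and Toeplitz algebras, with their proofs.
In Sect.~\ref{sec:3}, we recall the two invariants and prove the correspondence.

\section{Preliminaries}
\label{sec:2}
Throughout, $\T$ is the unit circle and $X$ is a compact Hausdorff space.
For a $C^*$-algebra $A$, we identify $A \otimes C(X)$ with $C(X,A)$.
Continuity of operator-valued maps refers to the norm.

\subsection{$K$-theory and the exponential map}
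\label{sec:2.1}
We use the following standard facts (see \cite{RLL00}).
Let $I$ be a closed ideal of a unital $C^*$-algebra $A$, and let $p \in M_N(A/I)$ be a projection.
With the sign convention of \cite{Ha18}, the exponential map $\delta_0 \colon K_0(A/I) \to K_1(I)$ is given by
\begin{equation}\label{exp}
\delta_0[p]_0 = [\exp(-2\pi i \hat{p})]_1
\end{equation}
for \emph{any} self-adjoint lift $\hat{p} \in M_N(A)$ of $p$.

Let $K(\mathcal{V})$ be the algebra of compact operators on a separable Hilbert space $\mathcal{V}$.
By stability, we identify $K_1(K(\mathcal{V}) \otimes C(X))$ with $K_1(C(X))$.
Thus a continuous map $U$ from $X$ to the unitaries in $1+K(\mathcal{V})$ has a homotopy invariant class $[U]_1 \in K_1(C(X))$.

The winding number of the determinant of a loop of invertible matrices gives an isomorphism $\wind \colon K_1(C(\T)) \to \Z$.
If $U-1$ has bounded rank, then $\wind [U]_1$ is the winding number of $\det U$.\footnote{Let $R_n$ be finite-rank projections increasing to $1$. Then $R_n(U-1)R_n \to U-1$ uniformly in norm, and hence in trace norm, because the ranks are bounded. For large $n$, the matrix loop $1+R_n(U-1)R_n$ therefore has the same class as $U$, and its determinant has the same winding number.}

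\subsection{Clipped Families and Spectral Flow}
\label{sec:2.2}
By a \emph{family} we mean a continuous map $F$ from $X$ to the bounded self-adjoint Fredholm operators on $\mathcal{V}$.
Call $\eps>0$ \emph{admissible} for $F$ if $[-\eps,\eps]$ is disjoint from the essential spectrum $\esssp F(t)$ for all $t \in X$.
Every small $\eps$ is admissible, since the inverse of $F(t)$ in the Calkin algebra is continuous in $t$ and hence bounded.

Put $j(\lambda) := \exp(i\pi(\lambda+1))$, and let $\chi_\eps$ be as in Sect.~\ref{sec:1}.
If $\eps$ is admissible, the spectral projection of $F(t)$ for $[-\eps,\eps]$ has finite rank.
Hence $\chi_\eps(F(t))$ has finite spectrum, and $j(\chi_\eps(F(t)))-1$ has finite rank.

Let $\Fsa$ be the space of bounded self-adjoint Fredholm operators with essential spectrum on both sides of $0$.
Let $\Fhat$ consist of those that have norm $1$, finite spectrum and essential spectrum $\{\pm1\}$.
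The identification $[X,\Fsa] \cong K_1(C(X))$ used in \cite{Ha18} assigns to $F \colon X \to \Fsa$ the class
\begin{equation}\label{class}
[F] := [j(B)]_1, \quad \text{where } B \colon X \to \Fhat \text{ is homotopic to $F$ in } \Fsa .
\end{equation}
The next lemma shows that (\ref{class}) makes sense.
We never use that this assignment is bijective.

\begin{lemma}\label{clip}
Let $F \colon X \to \Fsa$ be a family.
\begin{itemize}
\item[(1)] For every admissible $\eps$, one can take $B = \chi_\eps(F)$ in {\rm (\ref{class})}.
\item[(2)] The class {\rm (\ref{class})} does not depend on the choice of $B$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) For continuous $f$ we have $\esssp f(F(t)) = f(\esssp F(t))$.
Thus $\chi_\eps(F(t))$ lies in $\Fhat$.
The functions $f_s(\lambda) = (1-s)\lambda + s\chi_\eps(\lambda)$, $0 \le s \le 1$, preserve signs, so $f_s(F)$ is a homotopy in $\Fsa$ from $F$ to $\chi_\eps(F)$.

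(2) Join two choices $B_0$, $B_1$ by $G \colon X \times [0,1] \to \Fsa$, and take $\eps<1$ admissible for $G$.
Then $j(\chi_\eps(G))$ joins $j(\chi_\eps(B_0))$ to $j(\chi_\eps(B_1))$.
Increasing $\eps$ to $1$ joins these to $j(B_0)$ and $j(B_1)$.
All these unitaries lie in $1+K(\mathcal{V})$.
\end{proof}

For $X=\T$, we recall Phillips' definition of the spectral flow \cite{Ph96}.
Write $F_s = F(e^{2\pi i s})$.
By compactness, choose $0=s_0<\dots<s_r=1$ and $c_1,\dots,c_r>0$ such that, for $s \in I_k := [s_{k-1},s_k]$, the interval $[-c_k,c_k]$ misses $\esssp F_s$ and its endpoints miss $\spec F_s$.
For $s \in I_k$, let $n_k(s)$ be the number of eigenvalues of $F_s$ in $[0,c_k)$, with multiplicity.
Then
\[
\sfl(F) := \sum_{k=1}^r \bigl(n_k(s_k)-n_k(s_{k-1})\bigr).
\]
The following lemma is needed only to read the correspondence as a count of corner states.

\begin{lemma}\label{flow}
For a family $F$ over $\T$ and admissible $\eps$, we have $\wind[j(\chi_\eps(F))]_1 = \sfl(F)$.
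\end{lemma}
\begin{proof}
Decreasing $\eps$ changes $U_s := j(\chi_\eps(F_s))$ by a homotopy, so we may assume $\eps \le c_k$ for all $k$.
For $c \geq 0$, put $\ell_c := \frac12(\chi_\eps+1) - 1_{[c,\infty)}$.
This function vanishes outside $[-\eps,\max\{\eps,c\}]$, and $U_s = \exp(2\pi i\,\ell_c(F_s))$.

On $I_k$, the numbers $\pm c_k$ stay outside the spectrum, so $\ell_{c_k}(F_s)$ and $1_{[-c_k,c_k]}(F_s)$ are continuous in $s$.
The rank of the latter is finite and constant, and bounds the rank of the former.
Hence $U-1$ has bounded rank, $\theta_k(s) := \Tr \ell_{c_k}(F_s)$ is continuous on $I_k$, and $\det U_s = e^{2\pi i\theta_k(s)}$ there.
Therefore
\[
\wind[U]_1 = \sum_{k=1}^r \bigl(\theta_k(s_k)-\theta_k(s_{k-1})\bigr).
\]
Since $\ell_{c_k} = \ell_0 + 1_{[0,c_k)}$, we have $\theta_k = \eta + n_k$, where $\eta(s) := \Tr \ell_0(F_s)$ does not depend on $k$.
The terms in $\eta$ add up to $\eta(1)-\eta(0)=0$, and what remains is $\sfl(F)$.
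\end{proof}

\subsection{Quarter-Plane Toeplitz Extension}
\label{sec:2.3}
Fix slopes $-\infty \le \alpha<\beta \le +\infty$, not both infinite.
Put $a(m,n) = n-\alpha m$ and $b(m,n) = \beta m-n$; for an infinite slope, the corresponding form is $m$ instead.
The half-planes and the quarter-plane in $\Z^2$ are
\[
\Sigma^\alpha = \{a \ge 0\}, \qquad \Sigma^\beta = \{b \ge 0\}, \qquad \Sigma^{\alpha,\beta} = \Sigma^\alpha \cap \Sigma^\beta .
\]
The forms $a$ and $b$ are linearly independent.
So a subset of $\Z^2$ on which both are bounded is finite, and we can fix $u \in \Z^2$ with $a(u)>0>b(u)$.

Let $(e_y)$ be the standard basis of $l^2(\Z^2)$, and let $M_x e_y = e_{y+x}$.
For $\Sigma \subset \Z^2$, let $P^\Sigma$ be the projection onto $l^2(\Sigma)$, and let $\TT^\Sigma$ be the $C^*$-algebra generated by the operators $T^\Sigma_x := P^\Sigma M_x P^\Sigma$, $x \in \Z^2$.
Its unit is $P^\Sigma$; operators on $l^2(\Sigma)$ are extended by zero when necessary.
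We abbreviate the superscripts $\Sigma^\alpha$, $\Sigma^\beta$, $\Sigma^{\alpha,\beta}$ as in $\TT^\alpha$, $\TT^\beta$, $\TT^{\alpha,\beta}$.
The Fourier transform identifies $\TT^{\Z^2}$ with $C(\T^2)$.

The \emph{words} $W^\Sigma = T^\Sigma_{x_l} \cdots T^\Sigma_{x_1}$ span a dense $*$-subalgebra of $\TT^\Sigma$.
With $x = x_1+\dots+x_l$ and $J = \{0, x_1, x_1+x_2, \dots, x\}$, we have
\begin{equation}\label{word}
W^\Sigma e_y =
\begin{cases}
e_{y+x} & \text{if } y+J \subset \Sigma,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}

Suppose that translates $\Sigma-v_k$ converge to a set $\Lambda$, in the sense that their indicator functions converge pointwise.
Let $w$ be a formal linear combination of words, and let $\varphi$ have finite support.
By (\ref{word}), $w^\Lambda \varphi = w^{\Sigma-v_k}\varphi = M_{-v_k} w^\Sigma M_{v_k}\varphi$ for large $k$.
Thus $\|w^\Lambda\| \le \|w^\Sigma\|$, and $T^\Sigma_x \mapsto T^\Lambda_x$ extends to a surjective $*$-homomorphism $\TT^\Sigma \to \TT^\Lambda$.

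Now $\Sigma^\alpha-ku$ and $\Sigma^\beta+ku$ converge to $\Z^2$.
Also $\Sigma^{\alpha,\beta}-v_k \to \Sigma^\alpha$ whenever $0 \le a(v_k) \to 0$ and $b(v_k) \to +\infty$, and likewise for $\Sigma^\beta$ with $a$ and $b$ exchanged.
Such sequences exist.\footnote{For finite $\alpha$, take $v_k = (m_k,\lceil \alpha m_k\rceil)$ with $m_k \to +\infty$ and $\lceil \alpha m_k\rceil-\alpha m_k \to 0$: use multiples of the denominator if $\alpha$ is rational, and the density of $\alpha\mathbb{N}$ modulo $1$ if not. For finite $\beta$, use $(m_k,\lfloor \beta m_k\rfloor)$ in the same way. For $\alpha=-\infty$ and $\beta=+\infty$, take $(0,-k)$ and $(0,k)$, respectively.}
We obtain the surjective $*$-homomorphisms of \cite{CD71,Pa90},
\[
\TT^{\alpha,\beta} \xrightarrow{\gamma^\alpha} \TT^\alpha \xrightarrow{\sigma^\alpha} C(\T^2),
\qquad
\TT^{\alpha,\beta} \xrightarrow{\gamma^\beta} \TT^\beta \xrightarrow{\sigma^\beta} C(\T^2).
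\]
The two composites agree on generators, and we call them $\sigma$.
Hence $\gamma := (\gamma^\alpha,\gamma^\beta)$ maps $\TT^{\alpha,\beta}$ into
\[
\Sab := \{(R^\alpha,R^\beta) \in \TT^\alpha \oplus \TT^\beta \mid \sigma^\alpha(R^\alpha) = \sigma^\beta(R^\beta)\}.
\]
Let $\K := K(l^2(\Sigma^{\alpha,\beta}))$.

\begin{theorem}[Douglas--Howe \cite{DH71}, Park \cite{Pa90}]\label{exact}
The sequence {\rm (\ref{seq})} is exact.
\end{theorem}
\begin{proof}
We omit the superscript $\alpha,\beta$ from $\Sigma$, $P$, $T_x$ and $W$.

\emph{$\Ker\gamma \subset \K$.}
Consider the bounded linear map
\[
\Delta(T) := P\bigl(T-\gamma^\alpha(T)-\gamma^\beta(T)+\sigma(T)\bigr)P .
\]
Let $W$ be a word and $y \in \Sigma$.
If $y+J$ lies in $\Sigma^\alpha$ or in $\Sigma^\beta$, the four terms of $\Delta(W)e_y$ cancel in pairs by (\ref{word}).
Otherwise $0 \le a(y) < -\min a(J)$ and $0 \le b(y) < -\min b(J)$, which leaves finitely many $y$.
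So $\Delta(W)$ has finite rank, and $\Delta(T)$ is compact for every $T \in \TT^{\alpha,\beta}$.
If $\gamma(T)=0$, then $T = \Delta(T)$.

\emph{$\K \subset \Ker\gamma$.}
The operator $E_x := P-T_xT_{-x}$ projects onto $l^2(\Sigma \setminus (\Sigma+x))$.
For $k \ge 1$, the signs of $a(u)$ and $b(u)$ give
\begin{equation}\label{E}
\gamma(E_{ku}) = (P^\alpha-P^{\Sigma^\alpha+ku},\,0), \qquad \gamma^\alpha(E_{-u})=0 .
\end{equation}
Thus $E_uE_{-u} \in \Ker\gamma$.
It projects onto $l^2(D)$, where $D = \{0 \le a<a(u),\ 0 \le b<-b(u)\}$ is finite and contains $0$.
For $x \in D \setminus \{0\}$ we have $E_xe_x=0$, and $E_xe_0=e_0$ because $-x \notin \Sigma$.
Multiplying $E_uE_{-u}$ by all these $E_x$ gives the projection $Q$ onto $\C e_0$.
So $\Ker\gamma$ contains the matrix units $T_yQT_z^*$, $y,z \in \Sigma$, and hence $\K$.

\emph{$\gamma$ is onto.}
For every $R \in \TT^\alpha$,
\begin{equation}\label{far}
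\|(R-\sigma^\alpha(R))P^{\Sigma^\alpha+ku}\| \to 0 \qquad (k \to \infty).
\end{equation}
Indeed, for a word this operator is eventually zero by (\ref{word}), and the general case follows by approximation.
Given $(R^\alpha,R^\beta) \in \Sab$, choose $Y,Z \in \TT^{\alpha,\beta}$ with $\gamma^\alpha(Y)=R^\alpha$ and $\gamma^\beta(Z)=R^\beta$.
Then $R := \gamma^\alpha(Z)-R^\alpha$ satisfies $\sigma^\alpha(R) = \sigma^\beta(R^\beta)-\sigma^\alpha(R^\alpha) = 0$.
By (\ref{E}) and (\ref{far}),
\[
\gamma\bigl(YE_{ku}+Z(P-E_{ku})\bigr) = (R^\alpha+RP^{\Sigma^\alpha+ku},\,R^\beta) \to (R^\alpha,R^\beta).
\]
Since a $*$-homomorphism has closed range, $\gamma$ is onto.
\end{proof}

Applying $\gamma$ pointwise gives the exact sequence
\begin{equation}\label{seqX}
0 \to \K \otimes C(X) \to \TT^{\alpha,\beta} \otimes C(X) \to \Sab \otimes C(X) \to 0 .
\end{equation}
Here the kernel is computed pointwise, and the range is closed and contains all elementary tensors.
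From now on, $\delta_0 \colon K_0(\Sab \otimes C(X)) \to K_1(C(X))$ is the exponential map of (\ref{seqX}).

\section{Bulk-Edge and Corner Correspondence}
\label{sec:3}
The setting and the definitions in this section are those of \cite[Sect.~3]{Ha18}.

\subsection{Bulk-edge invariant}
\label{sec:3.1}
Let $H$ be a continuous map from $\T^2 \times X$ to the Hermitian $N \times N$ matrices.
Its Fourier transform in $\T^2$ gives self-adjoint operators $H(t)$ on $l^2(\Z^2;\C^N)$, continuous in $t \in X$.
A periodic Hamiltonian on $\Z^3$ corresponds to $X=\T$.
Compressing $H(t)$ to $\Sigma^\alpha$, $\Sigma^\beta$ and $\Sigma^{\alpha,\beta}$, we get the \emph{edge Hamiltonians} $H^\alpha(t)$, $H^\beta(t)$ and the \emph{corner Hamiltonian} $H^{\alpha,\beta}(t)$.
Put $\He := (H^\alpha,H^\beta)$.
Then $H^{\alpha,\beta} \in M_N(\TT^{\alpha,\beta} \otimes C(X))$ and
\begin{equation}\label{symbol}
\gamma(H^{\alpha,\beta}) = \He .
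\end{equation}
For fixed $t$, this holds by the definition of $\gamma$ if the symbol is a trigonometric polynomial, and by uniform approximation in general.
We subtract a constant from $H$ so that the Fermi level is $0$.

\begin{assumption}[Spectral Gap Condition]\label{gap}
The operators $H^\alpha(t)$ and $H^\beta(t)$ are invertible for every $t \in X$.
\end{assumption}

\begin{definition}
Let $p := 1_{(-\infty,0)}(\He)$, which is a projection in $M_N(\Sab \otimes C(X))$ by Assumption~\ref{gap}.
The \emph{bulk-edge invariant} is $\I_\BE(H) := [p]_0$.
\end{definition}

\subsection{Corner invariant}
\label{sec:3.2}
By Theorem~\ref{exact}, $M_N(\Sab)$ is identified with a unital $C^*$-subalgebra of the Calkin algebra of $l^2(\Sigma^{\alpha,\beta};\C^N)$.
Hence (\ref{symbol}) gives
\begin{equation}\label{ess}
\esssp H^{\alpha,\beta}(t) = \spec \He(t) = \spec H^\alpha(t) \cup \spec H^\beta(t),
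\end{equation}
and $H^{\alpha,\beta}$ is a family in the sense of Sect.~\ref{sec:2.2}.
Call $H$ \emph{indefinite} if the set (\ref{ess}) has points on both sides of $0$ for every $t$.
This is a standing hypothesis of \cite[Theorem~3.7]{Ha18}, and it says that $H^{\alpha,\beta}$ takes values in $\Fsa$.

\begin{definition}
For indefinite $H$, the \emph{gapless corner invariant} $\I_\Corner(H) \in K_1(C(X))$ is the class $[H^{\alpha,\beta}]$ given by (\ref{class}).
\end{definition}

\subsection{Correspondence}
\label{sec:3.3}
For $X=\T$, part (1) below is \cite[Theorem~3.7]{Ha18}.
For general $X$ it is \cite[Remark~3.9]{Ha18}.

\begin{theorem}\label{main}
Let $H$ satisfy Assumption~\ref{gap}.
\begin{itemize}
\item[(1)] If $H$ is indefinite, then $\delta_0(\I_\BE(H)) = \I_\Corner(H)$.
\item[(2)] If $X=\T$, then $\wind \delta_0(\I_\BE(H)) = \sfl(H^{\alpha,\beta})$, whether or not $H$ is indefinite.
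\end{itemize}
\end{theorem}
\begin{proof}
Take $\eps$ admissible for $H^{\alpha,\beta}$, and put $B := \chi_\eps(H^{\alpha,\beta})$.
By (\ref{ess}), $\chi_\eps$ is the sign function on the spectrum of $\He$.
So (\ref{symbol}) gives $\gamma(B) = \chi_\eps(\He) = 1-2p$.
Thus $(1-B)/2$ is a self-adjoint lift of $p$, and by (\ref{exp}),
\[
\delta_0[p]_0 = [\exp(i\pi(B-1))]_1 = [j(B)]_1 .
\]
Now (1) follows from Lemma~\ref{clip}~(1), and (2) from Lemma~\ref{flow}.
\end{proof}

\begin{remark}
Let $X=\T$, and suppose that $H$ is not indefinite.
Then the projection $p(t)$ is $0$ or $1$ for some $t$, and hence for all $t$ by continuity.
So $\delta_0[p]_0=0$, and the spectral flow vanishes by (2).
This recovers \cite[Remark~3.8]{Ha18}.
\end{remark}

\begin{remark}
The existence of corner states is visible in the proof, for any $X$.
If every $H^{\alpha,\beta}(t)$ is invertible, then $B^2=1$ for small $\eps$, and $j(B)=1$.
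Hence, if $\delta_0(\I_\BE(H)) \ne 0$, some self-adjoint Fredholm operator $H^{\alpha,\beta}(t)$ is not invertible and so has a non-zero kernel.
\end{remark}

\begin{thebibliography}{99}

\bibitem{APS76}
M.~F. Atiyah, V.~K. Patodi and I.~M. Singer,
\emph{Spectral asymmetry and Riemannian geometry.~III},
Math. Proc. Cambridge Philos. Soc. \textbf{79} (1976), 71--99.

\bibitem{AS69}
M.~F. Atiyah and I.~M. Singer,
\emph{Index theory for skew-adjoint Fredholm operators},
Publ. Math. IH\'ES \textbf{37} (1969), 5--26.

\bibitem{BCDR26}
C.~Bourne, A.~L. Carey, K.~van den Dungen and A.~Rennie,
\emph{Analytic index theory and spectral flow in real Hilbert $C^*$-modules},
arXiv:2606.31322.

\bibitem{CD71}
L.~A. Coburn and R.~G. Douglas,
\emph{$C^*$-algebras of operators on a half-space.~I},
Publ. Math. IH\'ES \textbf{40} (1971), 59--67.

\bibitem{DH71}
R.~G. Douglas and R.~Howe,
\emph{On the $C^*$-algebra of Toeplitz operators on the quarterplane},
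Trans. Amer. Math. Soc. \textbf{158} (1971), 203--217.

\bibitem{Hat93}
Y.~Hatsugai,
\emph{Chern number and edge states in the integer quantum Hall effect},
Phys. Rev. Lett. \textbf{71} (1993), 3697--3700.

\bibitem{Ha18}
S.~Hayashi,
\emph{Topological invariants and corner states for Hamiltonians on a three-dimensional lattice},
Comm. Math. Phys. \textbf{364} (2018), 343--356; arXiv:1611.09680.

\bibitem{Ha19}
S.~Hayashi,
\emph{Toeplitz operators on concave corners and topologically protected corner states},
Lett. Math. Phys. \textbf{109} (2019), 2223--2254; arXiv:1902.01533.

\bibitem{Ha21}
S.~Hayashi,
\emph{Classification of topological invariants related to corner states},
Lett. Math. Phys. \textbf{111} (2021), 118; arXiv:2102.12231.

\bibitem{KRS02}
J.~Kellendonk, T.~Richter and H.~Schulz-Baldes,
\emph{Edge current channels and Chern numbers in the integer quantum Hall effect},
Rev. Math. Phys. \textbf{14} (2002), 87--119.

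\bibitem{Pa90}
E.~Park,
\emph{Index theory and Toeplitz algebras on certain cones in $\Z^2$},
J. Operator Theory \textbf{23} (1990), 125--146.

\bibitem{Ph96}
J.~Phillips,
\emph{Self-adjoint Fredholm operators and spectral flow},
Canad. Math. Bull. \textbf{39} (1996), 460--467.

\bibitem{Po22}
D.~Polo Ojito,
\emph{Interface currents and corner states in magnetic quarter-plane systems},
arXiv:2212.06234.

\bibitem{PPS24}
D.~Polo Ojito, E.~Prodan and T.~Stoiber,
\emph{$C^*$-framework for higher-order bulk-boundary correspondences},
arXiv:2406.04226.

\bibitem{PS16}
E.~Prodan and H.~Schulz-Baldes,
\emph{Bulk and Boundary Invariants for Complex Topological Insulators: From $K$-Theory to Physics},
Springer, 2016.

\bibitem{RLL00}
M.~R{\o}rdam, F.~Larsen and N.~J. Laustsen,
\emph{An Introduction to $K$-Theory for $C^*$-Algebras},
Cambridge University Press, 2000.

\bibitem{Th21}
G.~C. Thiang,
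\emph{On spectral flow and Fermi arcs},
Comm. Math. Phys. \textbf{385} (2021), 465--493; arXiv:2007.06193.

\bibitem{Wa08}
C.~Wahl,
\emph{Spectral flow as winding number and integral formulas},
Proc. Amer. Math. Soc. \textbf{135} (2007), 4063--4073; arXiv:math/0703287.

\end{thebibliography}
\end{document}
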